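\documentclass[a4paper,11pt]{article}
\usepackage{amsthm, amsmath, amssymb, mathrsfs}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\vv}{\mathsf{v}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\sT}{\mathscr{T}}
\newcommand{\sK}{\mathscr{K}}
\newcommand{\hh}{\mathfrak{h}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{The near-critical contact process over a dynamical $d$-regular graph}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the contact process on a random $d$-regular graph with $n$ vertices whose edges are switched at rate $\vv>0$. Its extinction time $\tau_n$ is known to be exponentially large in $n$ when the infection rate is fixed above a threshold $\bar\lambda$, and at most logarithmic when it is fixed below. We determine how one behavior turns into the other. Write the infection rate as $\bar\lambda+\eps$, with $\eps\to0$. We prove that if $\eps\sqrt n$ converges, and in particular at the threshold itself, then $\tau_n/\sqrt n$ converges in law to the absorption time of a logistic Feller diffusion started from infinity. If $\eps\sqrt n\to\infty$, then $\log(\tau_n/\sqrt n)\sim\kappa n\eps^2$, and if $\eps\sqrt n\to-\infty$, then $\tau_n\sim\log(n\eps^2)/(a|\eps|)$. The constants $\kappa$ and $a$, and the coefficients of the diffusion, are expressed through the critical local limit of the process.
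\end{abstract}

\section{Introduction}

\subsection{The contact process on finite graphs}
In the contact process, each vertex of a graph is healthy or infected. An infected vertex recovers at rate one, and sends the infection across each incident edge at rate $\lambda$. On a finite graph the infection eventually disappears, and the time this takes when all vertices start infected is the \emph{extinction time}. For many sequences of graphs, the growth of the extinction time changes from logarithmic to exponential as $\lambda$ crosses a threshold. For the random $d$-regular graph this was proved in \cite{LS,MV}; the threshold is $\lambda_c(\mathbb T)$, the critical rate for global survival on the $d$-regular tree $\mathbb T$.

\subsection{The contact process on the switching random $d$-regular graph}
Fix $d\ge3$ and $\vv>0$, and take $n$ with $nd$ even. Give $d$ half-edges to each vertex of $[n]=\{1,\dots,n\}$. A perfect matching of the half-edges defines a $d$-regular multi-graph. Two distinct edges can be \emph{switched}, meaning that their four half-edges are paired differently, in two ways. The switching graph $(G_t)_{t\ge0}$ starts from a uniform matching and performs each possible switch at rate $\upsilon_n:=\vv/(nd)$. It is stationary and reversible. Let $(\xi_t)$ be the contact process on $(G_t)$ with $\xi_0=[n]$, and let $\tau_n$ be its extinction time. All probabilities include the randomness of the graph.

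This process was introduced by Baptista da Silva, Oliveira and Valesin \cite{SOV}, along with its local limit, the \emph{herds process}. A herd is a finite non-empty subset of $\mathbb T$. Herds evolve independently as contact processes, and each edge that separates two non-empty parts of a herd turns these parts into two herds at rate $\vv$. Let $\bar\lambda=\bar\lambda(\vv)$ be the supremum of the rates $\lambda$ for which the herds process started from one particle dies out almost surely. Part (a) below is the main theorem of \cite{SOV}, and part (b) is due to Schapira and Valesin \cite{SV}.

\begin{theorem}[\cite{SOV,SV}]\label{thm_old}
We have $0<\bar\lambda<\lambda_c(\mathbb T)$. Moreover, as $n\to\infty$ with $\lambda$ fixed,
\begin{itemize}
\item[(a)] if $\lambda>\bar\lambda$, then $\PP(\tau_n>e^{cn})\to1$ for some $c>0$;
\item[(b)] if $\lambda<\bar\lambda$, then $\PP(\tau_n>C\log n)\to0$ for some $C>0$.
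\end{itemize}
\end{theorem}

\subsection{The near-critical regime; main result}
Theorem \ref{thm_old} does not cover $\lambda=\bar\lambda$ or rates that approach $\bar\lambda$, and it does not identify its constants. To state our result, given $a,b,\sigma>0$ and $\alpha\in\mathbb R$, consider the logistic Feller diffusion (see \cite{Lam})
\begin{equation}\label{eq_sde}
\mathrm dZ_s=(a\alpha Z_s-bZ_s^2)\,\mathrm ds+\sigma\sqrt{Z_s}\,\mathrm d\mathsf B_s,\qquad Z_0=z\ge0,
\end{equation}
where $\mathsf B$ is a Brownian motion. Its absorption time at zero, $\hh_z$, is stochastically increasing in $z$. With $I(x)=(bx^2-2a\alpha x)/\sigma^2$, its mean is $\frac2{\sigma^2}\int_0^z\int_x^\infty e^{I(x)-I(y)}y^{-1}\,\mathrm dy\,\mathrm dx$, which is bounded in $z$. Hence, as $z\to\infty$, $\hh_z$ converges in law to a random variable $\hh_\infty\in(0,\infty)$.

\begin{theorem}\label{thm_main}
Let $d\ge3$ and $\vv>0$. There exist $a,b,\sigma\in(0,\infty)$, given by \eqref{eq_constants} below, such that the following holds with $\eps:=\lambda-\bar\lambda$ and $\kappa:=a^2/(b\sigma^2)$.
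\begin{itemize}
\item[(a)] For every $\delta>0$ there is $c>0$ such that, if $0<\eps<c$ and $n\eps^2>1/c$, then
\[\PP\left(\sqrt n\,e^{(\kappa-\delta)n\eps^2}\le\tau_n\le\sqrt n\,e^{(\kappa+\delta)n\eps^2}\right)\ge1-e^{-cn\eps^2}.\]
\item[(b)] If $n\to\infty$ and $\eps\sqrt n\to\alpha\in\mathbb R$, then $\tau_n/\sqrt n$ converges in law to $\hh_\infty$.
\item[(c)] For every $\delta>0$ there is $c>0$ such that, if $-c<\eps<0$ and $n\eps^2>1/c$, then
\[\PP\left((1-\delta)\frac{\log(n\eps^2)}{a|\eps|}\le\tau_n\le(1+\delta)\frac{\log(n\eps^2)}{a|\eps|}\right)\ge1-(n\eps^2)^{-c}.\]
\end{itemize}
\end{theorem}

Thus the transition occurs in a window of width $n^{-1/2}$, inside which the extinction time has order $\sqrt n$. In (a) and (c), $\eps$ may be kept fixed. By monotonicity in $\lambda$, these parts therefore contain parts (a) and (b) of Theorem \ref{thm_old}. They also show that the best constants there are asymptotic to $\kappa(\lambda-\bar\lambda)^2$ and $1/(a(\bar\lambda-\lambda))$ as $\lambda\to\bar\lambda$. From Theorem \ref{thm_old} we only use that $0<\bar\lambda<\infty$.

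\subsection{Methods of proof and organization of paper}
We record an edge when the infection uses it, and forget it when a switch has made it uniformly distributed again. The recorded edges and the infected set then form a Markov chain. At low density, this chain is a branching process of finite trees, perturbed by pair interactions of strength $1/n$.

Section \ref{s_forest} treats the branching process at $\lambda=\bar\lambda$. Any infected vertex can become isolated in one unit of time. This gives a harmonic function $f$, a stationary measure $\nu$, and exponentially fast convergence of the mean semigroup. In Section \ref{s_explore} we compute the drift of $f$ on the finite graph. We then add small correctors to $f$, which replace the drift by its $\nu$-average $a\eps f-bf^2/n$. The resulting inequalities hold at every state of low density, so they remain useful on exponentially long time scales. Section \ref{s_mart} derives martingale estimates from them, and Section \ref{s_proof} proves Theorem \ref{thm_main}. High densities are never analyzed: we reach the fully infected initial state by additivity and duality.

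\subsection{Discussion and related works}
The closest works are \cite{SOV} and \cite{SV}; the latter also proves that $\bar\lambda(\vv)$ is strictly decreasing. Weighting herds by an eigenfunction and building exponential supermartingales from it is an idea of \cite{SOV}, where it is applied to a truncated process. Sub-multiplicativity of the mean number of particles, and a matching upper bound on this mean, appear in \cite{SV}. Lemma \ref{lem_mean} below is the critical case of such bounds, and its proof follows the scheme of \cite{MSZ} for the static tree. We also use three general techniques: splitting a kernel along a minorization \cite{Num}, intertwining \cite{RP}, and perturbed test functions, including their exponential form \cite{FK}.

For the complete graph, the three regimes of Theorem \ref{thm_main} are understood in finer detail; see \cite{DL,BHL,Fox}. An extinction time of order $\sqrt n$ and a diffusion limit are also known for the critical partner model \cite{FoxP,BDF}. That is a dynamic graph with degrees at most one, so finitely many counts describe its state. Here there are infinitely many types of components, and cycles can form.

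Our proof needs $\vv>0$, and gives nothing for the static graph. We also do not prove that $n^{-1}\log\tau_n$ converges for fixed $\lambda>\bar\lambda$.

\subsection{Some notation}
The letters $c,C$ denote positive constants whose values may change from line to line. For a Markov chain with generator $\cL$, we write $\Delta g$ for the change of a function $g$ in a jump. Thus $\cL g$ is the sum over jumps of the rate times $\Delta g$, and we let $\Gamma g$ be the same sum with $(\Delta g)^2$. The value of $g$ along the chain at time $t$ is $g_t$. When a half-edge attempts a transmission, we say that it \emph{fires}.

\section{The forest process}\label{s_forest}
In this section we study a version of the herds process that remembers the edges used by the infection.

\subsection{Definition of the forest process}
A state $\omega$ is a finite forest with degrees at most $d$, with edge set $E$ and a set $\xi$ of infected vertices. States are taken up to isomorphism and up to adding isolated healthy vertices. The other components are called \emph{clusters}. Let $\sT$ be the countable set of cluster types, $J_T(\omega)$ the number of clusters of type $T$, and $\bullet$ the type of an isolated infected vertex. A vertex of degree $k$ has $d-k$ \emph{free} half-edges. The size of $\omega$ is
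\[S:=|\xi|+|E|.\]
The \emph{forest process} $(\omega_t)$ has the following jumps:
\begin{itemize}
\item each infected vertex recovers at rate one;
\item each half-edge of an infected vertex fires at rate $\lambda$. If it belongs to an edge, the other endpoint becomes infected. If it is free, it is joined to a new infected vertex;
\item each edge is deleted at rate $\vv$.
\end{itemize}
Clusters evolve independently. The number of firings is dominated by a Yule process, so there is no explosion.

We will use a graphical construction. Complete each component of $\omega_0$ to a $d$-regular tree by attaching infinite healthy branches. Give each edge an independent exponential lifetime of rate $\vv$. When an edge expires, join each of its two half-edges to a new infinite healthy branch, and give all new edges their own lifetimes. This environment is defined recursively, without reference to the infection, and is always a disjoint union of $d$-regular trees. Run the contact process on it, using Poisson recovery marks on vertices and firing marks on half-edges.

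Call an edge \emph{seen} if it belongs to $\omega_0$ or an infected vertex has fired across it. Let $\omega_t$ consist of $\xi_t$ and the seen edges present at time $t$. Each tree of the environment contains at most one cluster of $\omega_t$, because every jump preserves this property. Hence an unseen edge at an infected vertex leads to a vertex outside all clusters, and $(\omega_t)$ is the forest process. The non-empty intersections of $\xi_t$ with the trees of the environment form the herds process. Finally, $\xi_t$ is additive: it is the union of the processes started from the vertices of $\xi_0$.

For a vertex $x$, let $I_x$ be the event that during $[0,1]$ all $d$ initial edges at $x$ expire, $x$ has no recovery mark, and no firing mark crosses an edge at $x$ in either direction. Then
\[\PP(I_x)=p:=e^{-1-2d\lambda}(1-e^{-\vv})^d.\]
On $I_x$, the state of $x$ has no effect on the other vertices up to time one. If moreover $x\in\xi_0$, then $x$ is a cluster of type $\bullet$ at time one. Therefore
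\begin{equation}\label{eq_minor}
\EE_\omega[J_\bullet(\omega_1)]\ge p|\xi|.
\end{equation}

\subsection{Estimates at the critical value}
Let $m(t):=\EE_\bullet|\xi_t|$. By additivity, $\EE_\omega|\xi_t|\le m(t)|\xi|$.

\begin{lemma}\label{lem_mean}
If $\lambda=\bar\lambda$, then $1\le m(t)\le1/p$ for all $t\ge0$.
\end{lemma}
\begin{proof}
By the Yule domination, $m(t)$ is continuous in $\lambda$. If $m(t)<1$, then $m(kt)\le m(t)^k\to0$, and the process dies out. If $pm(t)>1$, then by \eqref{eq_minor} the clusters of type $\bullet$ at multiples of $t+1$ contain a supercritical Galton--Watson process, and the process survives with positive probability. If either inequality held at $\bar\lambda$, it would hold in a neighborhood of $\bar\lambda$, contradicting the definition of $\bar\lambda$.
\end{proof}

From now on, the forest process and $p$ are taken at $\lambda=\bar\lambda$. Let $P_t$ and $\cL$ be its semigroup and generator. Let $\cI$ be the part of the generator due to firings, taken at rate one, so that the generator for the rate $\bar\lambda+\eps$ is $\cL+\eps\cI$. Since $\cL|E|\le d\bar\lambda|\xi|-\vv|E|$, Lemma \ref{lem_mean} gives
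\begin{equation}\label{eq_sizes}
P_t|E|\le e^{-\vv t}|E|+C|\xi|,\qquad \sup_{t\ge0}P_tS(\bullet)<\infty.
\end{equation}

A function of $\omega$ is \emph{additive} if it is the sum of its values on the clusters. An \emph{elementary change} is a change of the state of one vertex, or the deletion or insertion of one edge. An additive function $g$ is \emph{regular} if the supremum $\|g\|$ of its absolute increments under elementary changes is finite. In that case $|g|\le\|g\|S$. The functions $S$ and $J_T$ are regular.

\begin{lemma}\label{lem_lip}
There is $C$ such that $\|P_tg\|\le C\|g\|$ for all regular $g$ and all $t\ge0$.
\end{lemma}
\begin{proof}
In the graphical construction, consider the infection started from a single vertex at a time $s\le t$. Its \emph{trace} consists of the vertices it occupies at time $t$, and of the edges it has fired across that are present at time $t$. The trace has mean size $P_{t-s}S(\bullet)\le C$. Infecting one more vertex at time zero alters $\omega_t$ only within one trace, so it alters $P_tg$ by at most $C\|g\|$.

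Next, let $e$ be an edge of the initial environment. Define $\omega_t^{[e]}$ by treating $e$ as unseen and ignoring the firing marks across it. Then $\omega_t$ and $\omega_t^{[e]}$ differ only in $e$ and within the traces started at the targets of these marks. The mean number of marks across $e$ is $2\bar\lambda/\vv$. The strong Markov property at each mark gives
\begin{equation}\label{eq_block}
\big|P_tg(\omega)-\EE_\omega[g(\omega_t^{[e]})]\big|\le C\|g\|.
\end{equation}
Now let $e$ be an edge of a cluster $T$, whose deletion leaves the trees $T_1,T_2$. In the completion of $T_i$, let $e_i$ be the edge that takes the place of $e$. When $e$ is ignored, the part of the process on side $i$ has the law of the process started from $T_i$ with $e_i$ ignored. Since $g$ is additive,
\[\EE_T[g(\omega_t^{[e]})]=\EE_{T_1}[g(\omega_t^{[e_1]})]+\EE_{T_2}[g(\omega_t^{[e_2]})].\]
Three applications of \eqref{eq_block} give $|P_tg(T)-P_tg(T_1)-P_tg(T_2)|\le C\|g\|$.
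\end{proof}

\subsection{Eigenfunction and eigenmeasure}
\begin{lemma}\label{lem_f}
There is a regular function $f$ with $f(\bullet)=1$, $P_tf=f$ and $\cL f=0$, such that:
\begin{itemize}
\item[(a)] healing an infected vertex lowers $f$ by an amount in $[p,1]$, and $p|\xi|\le f\le|\xi|$;
\item[(b)] if $T$ is a tree with infected set $\xi^1\cup\xi^2$, and $T_i$ is a subtree containing $\xi^i$, taken with infected set $\xi^i$, then $f(T)\le f(T_1)+f(T_2)$. Equality holds if $\xi^1$ or $\xi^2$ is empty.
\end{itemize}
\end{lemma}
\begin{proof}
Let $u_t:=P_t|\xi|\le|\xi|/p$. By a diagonal argument, $t^{-1}\int_0^tu_s\,\mathrm ds$ converges pointwise to a function $f_0$ along some sequence $t\to\infty$. The limit is regular by Lemma \ref{lem_lip}, and $f_0(\bullet)\ge1$ by Lemma \ref{lem_mean}. Dominated convergence gives $P_tf_0=f_0$, and hence $\cL f_0=0$. Set $f:=f_0/f_0(\bullet)$.

Healing $x$ lowers $u_{t+1}$ by at most $m(t+1)$, by additivity. It lowers it by at least $pm(t)$, by monotonicity and the event $I_x$. This gives (a). Part (b) holds for each $u_t$, and so for $f$, by additivity and because $T,T_1,T_2$ have the same completion.
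\end{proof}

For a measure $\nu$ on $\sT$ and an additive function $g$, write $\nu(g):=\sum_T\nu(T)g(T)$.

\begin{lemma}\label{lem_erg}
There is a measure $\nu$ on $\sT$ with $\nu(S)<\infty$ and $\nu(\bullet)\ge p$ such that, for every additive $g$ with $|g|\le S$,
\[|P_kg-\nu(g)f|\le Ce^{-ck}S,\qquad k\in\mathbb N.\]
\end{lemma}
\begin{proof}
For additive $g$, let $Rg:=P_1g-p\,g(\bullet)f$. By \eqref{eq_minor} and $f\le|\xi|$, this operator is given by a non-negative kernel on $\sT$. We have $Rf=(1-p)f$, and \eqref{eq_sizes} gives $R|E|\le e^{-\vv}|E|+Cf$. Iterating, $R^kS\le Ce^{-ck}S$. Since $P_1f=f$, induction gives
\[P_kg=R^kg+p\sum_{j<k}(R^jg)(\bullet)\cdot f.\]
The measure $\nu:=p\sum_{j\ge0}R^j(\bullet,\cdot)$ thus has the stated properties.
\end{proof}

\subsection{Definition of the constants; correctors}
On the finite graph, two clusters $T,T'$ can interact in two ways. Each interaction causes a loss in $f$ relative to the forest process.
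\begin{itemize}
\item Let $h$ be a free half-edge at an infected vertex of $T$, and $h'$ a free half-edge of $T'$. Let $T^h$ be the result of firing $h$ in the forest process. Let $T^{h,h'}$ be the tree obtained by joining $h$ to $h'$ and infecting the owner of $h'$. Set $\ell(h,h'):=f(T^h)+f(T')-f(T^{h,h'})$.
\item Let $\mathsf m$ be a switch of an edge $e$ of $T$ with an edge $e'$ of $T'$, and $\omega^{\mathsf m}$ the resulting pair of trees. Set $\ell(\mathsf m):=f(T-e)+f(T'-e')-f(\omega^{\mathsf m})$.
\end{itemize}
The losses are bounded, since $f$ is regular. By Lemma \ref{lem_f}(b), they are non-negative, and vanish unless both $T$ and $T'$ contain infected vertices. Define
\[q(T,T'):=\frac{\bar\lambda}d\sum_{h,h'}\ell(h,h')+\frac{\vv}{2d}\sum_{\mathsf m}\ell(\mathsf m),\qquad\text{so that}\qquad 0\le q(T,T')\le CS(T)S(T').\]
The functions $\cI f$ and $\Gamma f$ are additive, lie between $0$ and $CS$, and vanish on clusters with no infected vertex. The constants of Theorem \ref{thm_main} are
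\begin{equation}\label{eq_constants}
a:=\nu(\cI f),\qquad b:=\sum_{T,T'\in\sT}\nu(T)\nu(T')q(T,T'),\qquad\sigma^2:=\nu(\Gamma f).
\end{equation}
They are finite because $\nu(S)<\infty$. They are positive because $\cI f(\bullet)\ge dp$, $q(\bullet,\bullet)=d\bar\lambda$ and $\Gamma f(\bullet)\ge1$.

For a state with clusters $T_1,T_2,\dots$, put
\[Q:=\sum_{i\ne j}q(T_i,T_j),\qquad S^{(2)}:=\sum_iS(T_i)^2.\]
For $j\in\{1,2\}$, a function $W$ has \emph{order $j$} if $0\le W\le CS^j$ and elementary changes alter it by at most $C(1+S)^{j-1}$.

\begin{lemma}[Correctors]\label{lem_corr}
Let $\delta,K>0$.
\begin{itemize}
\item[(a)] If $g$ is a real multiple of $\cI f$ or of $\Gamma f$, there are $W$ of order $1$ and $c>0$ with
\[g+\cL W\le(\nu(g)+\delta)f-cS.\]
\item[(b)] For each choice of sign, there are $W$ of order $2$ and $c,C>0$ with
\[\pm Q+KS^{(2)}+\cL W\le(\pm b+\delta)f^2-cS^2+CS.\]
\end{itemize}
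\end{lemma}
\begin{proof}
From $\cL|E|\le d\bar\lambda|\xi|-\vv|E|$ and $|\xi|\le f/p$ we get, with $C_0=C_0(d,\vv)$,
\begin{equation}\label{eq_lyap}
\cL(|E|/\vv)\le C_0f-S,\qquad\cL(|E|^2/\vv)\le C_0f^2-S^2+C_0S.
\end{equation}
Let $\beta:=\delta/(1+2C_0)$. For finite $\sK\subset\sT$, let $S^{\sK}$ be the total size of the clusters whose type is not in $\sK$. This function is regular, and $\nu(S^\sK)\to0$ as $\sK\uparrow\sT$.

(a) We have $g\le\tilde g:=\sum_{T\in\sK}g(T)J_T+C_1S^\sK$, with $C_1$ independent of $\sK$. Choose $\sK$ so that $\nu(\tilde g)\le\nu(g)+\beta$. The function $W_0:=\int_0^kP_t\tilde g\,\mathrm dt$ is regular by Lemma \ref{lem_lip}. By the backward equation and Lemma \ref{lem_erg}, for $k$ large,
\[g+\cL W_0\le P_k\tilde g\le(\nu(g)+\beta)f+\beta S.\]
If $g(T)\neq0$, then $T$ has an infected vertex, so $0\le P_tJ_T\le f/p$. Hence $W_0+C_2f\ge0$ for some $C_2$. By \eqref{eq_lyap}, we can take $W:=W_0+C_2f+2\beta|E|/\vv$.

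(b) We have $\pm Q+KS^{(2)}\le\tilde Q+C_\sK S$, where
\[\tilde Q:=\pm\sum_{T,T'\in\sK}q(T,T')J_TJ_{T'}+C_1S\cdot S^\sK\]
and $C_1$ is independent of $\sK$. This is a finite sum $\sum_lg_lg_l'$ of products of regular functions. Choose $\sK$ so that $\sum_l\nu(g_l)\nu(g_l')\le\pm b+\beta$, and let $W_0:=\int_0^k\sum_lP_tg_l\cdot P_tg_l'\,\mathrm dt$. For regular $g,g'$ we have $|\cL(gg')-g\cL g'-g'\cL g|\le C\|g\|\|g'\|S$. Therefore Lemmas \ref{lem_lip} and \ref{lem_erg} give, for $k$ large,
\[\tilde Q+\cL W_0\le\sum_lP_kg_l\cdot P_kg_l'+CS\le(\pm b+\beta)f^2+\beta S^2+CS.\]
As in (a), $W_0+C_2f^2\ge0$ for some $C_2$. Since $\cL f^2=\Gamma f\le CS$, we can take $W:=W_0+C_2f^2+2\beta|E|^2/\vv$.
\end{proof}

\section{Switching graph and exploration process}\label{s_explore}
We now return to the finite graph, with infection rate $\lambda=\bar\lambda+\eps$ and $|\eps|\le\bar\lambda/2$. For $A\subset[n]$, let $\tau^A$ be the extinction time when $\xi_0=A$.

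\subsection{Definition of the exploration process}
Let $M$ be a partial matching of the half-edges and let $\xi\subset[n]$. Write $U:=nd-2|M|$ for the number of unmatched half-edges. The \emph{exploration process} $(M_t,\xi_t)$ has the following jumps:
\begin{itemize}
\item each infected vertex recovers at rate one;
\item each half-edge of an infected vertex fires at rate $\lambda$. If it is unmatched, it is first matched to a uniformly chosen other unmatched half-edge. The owner of its partner becomes infected;
\item each edge of $M$ is removed at rate $\upsilon_n(U+1)$;
\item each switch of two edges of $M$ is performed at rate $\upsilon_n$.
\end{itemize}
Let $\tau$ be the first time at which $\xi_t=\varnothing$.

\begin{lemma}\label{lem_exact}
If $M_0=\varnothing$ and $\xi_0=A$, then $\tau$ has the law of $\tau^A$.
\end{lemma}
\begin{proof}
Along with the contact process on $(G_t)$, keep a set $M_t$ of edges of $G_t$, as follows. An edge is added when an infected vertex fires across it. When two edges of $M_t$ are switched, the two new edges replace them. When an edge of $M_t$ is switched with an edge outside $M_t$, it is removed and nothing is added. In addition, each edge is removed from $M_t$ at rate $\upsilon_n$ with no change in $G_t$.

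Suppose $G$ is uniform among the perfect matchings that contain $M$. Switches of two edges outside $M$ preserve this law. The partner in $G$ of a half-edge unmatched in $M$ is uniform. After an edge is added, or two edges of $M$ are switched, the graph is uniform given the new $M$. A given edge of $M$ can be removed in $U+1$ ways, each of rate $\upsilon_n$: by $U$ switches, or by the additional rule. The pairs formed by one of these ways and a perfect matching of the $U$ half-edges correspond bijectively to the perfect matchings of the $U+2$ half-edges left unmatched by the removal. So the graph is again uniform given the new $M$.

Let $\Pi$ be the kernel that completes $(M,\xi)$ with a uniform $G\supset M$. We have shown that $\Pi\hat\cL=\cL_n\Pi$, where $\hat\cL$ is the generator of $(G_t,M_t,\xi_t)$ and $\cL_n$ is that of the exploration process. Hence $\Pi e^{t\hat\cL}=e^{t\cL_n}\Pi$. Apply this to the indicator of $\{\xi=\varnothing\}$.
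\end{proof}

To deal with cycles, we label some edges of $M$ as \emph{surplus}, in such a way that the other edges form a forest. This forest, together with $\xi$, is a state $\omega$ in the sense of Section \ref{s_forest}. An edge created by a firing is surplus if its endpoints lie in the same cluster of $\omega$. The two edges created by a switch are forest edges if the switched edges were forest edges in distinct clusters, and are surplus otherwise. An edge keeps its label as long as it exists.

From now on the labels are part of the state, $\cL_n$ and $\Gamma_n$ refer to the labelled chain, and $S,E,f,Q,\dots$ are evaluated at $\omega$. Let $B$ be the number of surplus edges, and
\[\bar S:=S+B=|\xi|+|M|.\]
The total jump rate is at most $C\bar S$. Each jump alters $\omega$ by at most four elementary changes, and $B$ by at most two.

\subsection{Comparison with the forest process}
\begin{lemma}\label{lem_compare}
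On $\{\bar S\le n/4\}$, the jump rates of $\omega$ under $\cL_n$ and under $\cL$ differ in total by at most $C(|\eps|S+S^2/n+B)$, and
\begin{equation}\label{eq_expand}
\left|\cL_nf-\eps\cI f+\frac Qn\right|\le C\left(B+\frac{S^{(2)}}n+\frac{|\eps|S^2}n+\frac{S^3}{n^2}\right).
\end{equation}
\end{lemma}
\begin{proof}
We compare $\cL_n$ with $\cL+\eps\cI$, which maps $f$ to $\eps\cI f$. Note that $U-1\ge nd/2$. Firings across surplus edges and switches involving them have total rate $O(B)$. Firings that close a cycle, and switches within one cluster, have total rate $O(S^{(2)}/n)$. Three other differences remain.

First, an unmatched half-edge $h$ at an infected vertex is joined to a given unmatched half-edge $h'$ of another cluster at rate
\[\frac\lambda{U-1}=\frac{\bar\lambda}{nd}+O\left(\frac{|\eps|}n+\frac{\bar S}{n^2}\right).\]
The value of $f$ is then $\ell(h,h')$ less than if $h$ had been joined to a new vertex. Only $O(BS)$ of the pairs $(h,h')$ that appear in $Q$ are unavailable because of surplus edges.

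Second, forest edges are removed at rate $\upsilon_n(U+1)=\vv-2\upsilon_n(|E|-1)-\upsilon_n(2B+1)$ instead of $\vv$. Third, forest edges in distinct clusters are switched. The term $\upsilon_n(2B+1)$ contributes $O(B+S/n)$ to $\cL_nf$, and $S\le S^{(2)}$. With $\nabla_ef:=f(\omega-e)-f(\omega)$, the term $2\upsilon_n(|E|-1)$ contributes
\[-\upsilon_n\sum_{\mathsf m}(\nabla_ef+\nabla_{e'}f),\]
where $\mathsf m$ ranges over the switches of two forest edges $e,e'$. The summands with $e,e'$ in one cluster give $O(S^{(2)}/n)$. Each other summand, added to the contribution of the switch $\mathsf m$ itself, gives exactly $-\upsilon_n\ell(\mathsf m)$.

Summing over ordered pairs of clusters counts each switch twice, so the main terms add up to $-Q/n$. This proves \eqref{eq_expand}. The three differences involve a total rate $O(S\bar S/n)$, which proves the first claim.
\end{proof}

On $\{\bar S\le n/4\}$, each edge of $M$ is removed at a rate in $[\vv/2,\vv]$. Also, $|M|$ increases at rate at most $d\lambda|\xi|$, and $B$ increases at rate at most $C(S^{(2)}+B\bar S)/n$. Hence there is $\eta_0\in(0,1/4)$ such that, on $\{\bar S\le\eta_0n\}$,
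\begin{align}
\cL_n|M|&\le C|\xi|-\tfrac\vv2|M|,&\cL_ne^{|M|}&\le(C|\xi|-c|M|)e^{|M|}\le e^{C|\xi|},\label{eq_M}\\
\cL_nB&\le CS^{(2)}/n-\tfrac\vv4B,&\cL_ne^B&\le(CS^2/n-cB)e^B\le e^{CS^2/n}.\label{eq_B}
\end{align}

\subsection{Averaging the drift}\label{ss_regimes}
For the rest of the paper we follow a sequence of pairs $(n,\eps)$ with $n\to\infty$ and $\eps\to0$, in one of three regimes:
\begin{itemize}
\item \emph{supercritical}: $\eps\sqrt n\to\infty$; we set $\rho:=\eps$ and $\alpha:=1$;
\item \emph{critical}: $\eps\sqrt n\to\alpha\in\mathbb R$; we set $\rho:=n^{-1/2}$;
\item \emph{subcritical}: $\eps\sqrt n\to-\infty$; we set $\rho:=|\eps|$ and $\alpha:=-1$.
\end{itemize}
In each case $n^{-1/2}\le\rho\to0$ and $\eps/\rho\to\alpha$. Define
\[N:=\rho n,\qquad\Lambda:=\rho N\ge1,\qquad\cE:=\rho S+S^2/n+B.\]
Here $1/\rho$ is the relevant time scale, $N$ is the relevant population size, and $\cE$ measures errors. All statements are meant for $n$ large enough. By Lemma \ref{lem_compare}, if $W$ has order $j$, then on $\{\bar S\le n/4\}$,
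\begin{equation}\label{eq_LW}
|\cL_nW-\cL W|\le C(1+S)^{j-1}\cE.
\end{equation}

\begin{proposition}\label{prop_drift}
For each $\delta>0$ there are $\eta\in(0,\eta_0)$, constants $c,C$, and functions $Y^\pm$ with $0\le\pm(Y^\pm-f)\le C\cE$, such that on $\cD:=\{\bar S\le\eta n\}$,
\begin{equation}\label{eq_drift}
\pm\left(\cL_nY^\pm-a\alpha\rho f+\frac{bf^2}n\right)\le\delta\left(\rho f+\frac{f^2}n\right)-c\,\cE.
\end{equation}
Moreover, on $\cD$ we have $|\Delta Y^\pm|\le C$, each recovery lowers $Y^+$ by at least $p/2$, and
\begin{equation}\label{eq_small}
|\cL_nY^\pm|+\Gamma_n(Y^\pm-f)+|\Gamma_nY^\pm-\Gamma f|+|\Gamma_nf-\Gamma f|\le C\cE.
\end{equation}
\end{proposition}
\begin{proof}
Fix the sign. By \eqref{eq_expand} and \eqref{eq_B}, there are $K_1,K_2>0$ such that on $\cD$,
\[\pm\cL_nf+K_1\cL_nB\le\pm\alpha\rho\,\cI f+\frac{\mp Q+K_2S^{(2)}}n-B+(C\eta+o(1))\cE.\]
Take $W_1$ from Lemma \ref{lem_corr}(a) for $g=\pm\alpha\cI f$, and $W_2$ from Lemma \ref{lem_corr}(b) for $\mp Q+K_2S^{(2)}$. Set
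\[Y^\pm:=f\pm(\rho W_1+W_2/n+K_1B).\]
By \eqref{eq_LW}, replacing $\cL_n$ by $\cL$ in $\cL_n(\rho W_1+W_2/n)$ costs at most $(C\eta+o(1))\cE$. Also $S/n=o(1)\cE$. The left-hand side of \eqref{eq_drift} is therefore at most
\[\delta(\rho f+f^2/n)-(c-C\eta-o(1))\cE,\]
where $c,C$ do not depend on $\eta$. Taking $\eta$ small proves \eqref{eq_drift}.

Next, $|\Delta(Y^\pm-f)|\le C(\rho+S/n+|\Delta B|)$. Recoveries do not change $B$, so the claims on jumps follow from Lemma \ref{lem_f} if $\eta$ is small. The sum of $|\Delta(Y^\pm-f)|$ over all jumps, weighted by their rates, is at most $C\cE$. By Lemma \ref{lem_compare}, $|\cL_nf|+|\Gamma_nf-\Gamma f|\le C\cE$. Since jumps are bounded, \eqref{eq_small} follows.
\end{proof}

\section{Martingale estimates}\label{s_mart}
Fix $0<\delta<\min(a,b,\kappa,1)/5$. Take $\eta,\cD,Y^\pm$ from Proposition \ref{prop_drift}, write $Y:=Y^+$, and let $\zeta$ be the exit time from $\cD$. Constants may depend on $d,\vv,\alpha,\delta$; any further dependence is shown by a subscript.

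On $\cD$ we have $p|\xi|\le Y\le C\bar S$, $Y-f\le C\cE$ and $\bar S^2/n\le2\cE$. So \eqref{eq_drift} implies
\begin{equation}\label{eq_Y}
\cL_nY\le\gamma Y-c\bar S^2/n-c(Y-f)\quad\text{on }\cD,\qquad\text{where }\gamma:=(a\alpha+\delta)\rho.
\end{equation}
We will often use the following consequence of optional stopping. Let $\Phi\ge0$ satisfy $\cL_n\Phi\le L$ on a set with exit time $\zeta'$, where $L\ge0$. Then
\begin{equation}\label{eq_stop}
\PP(\zeta'\le t,\ \Phi_{\zeta'}\ge x)\le(\Phi_0+Lt)/x.
\end{equation}

\subsection{Localization}
For $K\ge1$, let
\[\cR_K:=\{\bar S\le KN,\ B\le K\sqrt\rho\,N\}.\]
This set is contained in $\cD$ for large $n$, and on it $\cE\le C_K\sqrt\rho\,N=o(N)$.

\begin{lemma}[Confinement]\label{lem_conf}
There is $K_*\ge2$ such that the following holds for all $t\ge0$.
\begin{itemize}
\item[(a)] If $N\le x\le\eta n/K_*$ and $\bar S_0\le x$, then $\PP(\max_{s\le t}\bar S_s>K_*x)\le2(1+\rho t)e^{-\rho x}$.
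\item[(b)] Fix $K\ge1$. From any state of $\cR_K$, the probability of leaving $\cR_{K_*K}$ by time $t$ is at most $3(1+\rho t)e^{-K\Lambda}$.
\end{itemize}
\end{lemma}
\begin{proof}
(a) By \eqref{eq_Y} and Taylor's formula, $\cL_ne^{\rho Y}\le\rho e^{\rho Y}(C\rho\bar S-c\bar S^2/n)$ on $\cD$. The right-hand side is negative unless $\bar S\le CN$. Hence $\cL_ne^{\rho Y}\le\rho e^{C\Lambda}\le\rho e^{C\rho x}$ on $\cD$.

Let $\zeta'$ be the first time at which $Y\ge K_1x$ or $|M|\ge K_2x$, and put $K_*:=K_1/p+K_2$. Before $\zeta'$ we have $\bar S\le K_*x$, so the process is in $\cD$. If $K_1$ is large, then \eqref{eq_stop} for $e^{\rho Y}$ gives $\PP(\zeta'\le t,\ Y_{\zeta'}\ge K_1x)\le(1+\rho t)e^{-\rho x}$. If $K_2$ is large given $K_1$, then \eqref{eq_M} and \eqref{eq_stop} give $\PP(\zeta'\le t,\ |M_{\zeta'}|\ge K_2x)\le(1+t)e^{-x}$. This is at most $(1+\rho t)e^{-\rho x}$, since $x\ge\sqrt n\ge1/\rho$.

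(b) Use (a) with $x=KN$. By \eqref{eq_B} and \eqref{eq_stop}, the probability of leaving through the constraint on $B$ is at most
\[\big(e^{K\sqrt\rho N}+te^{C_K\Lambda}\big)e^{-2K\sqrt\rho N}.\]
This is at most $(1+\rho t)e^{-K\Lambda}$, since $\Lambda+\log n=o(\sqrt\rho\,N)$.
\end{proof}

In particular, with $\eta_1:=\eta/K_*$,
\begin{equation}\label{eq_zeta}
\PP(\zeta\le t)\le2(1+\rho t)e^{-\eta_1N}\qquad\text{whenever }\bar S_0\le\eta_1n.
\end{equation}

Let $y(t):=\EE[Y_t;\,t<\zeta]$ and $\mu(t):=\EE[|M_t|;\,t<\zeta]$. Killing at $\zeta$ only lowers the mean of a non-negative function. So \eqref{eq_Y}, \eqref{eq_M} and the Cauchy--Schwarz inequality give
\begin{equation}\label{eq_ode}
y'\le\gamma y-cy^2/n,\qquad\mu'\le Cy-\vv\mu/2.
\end{equation}
In particular, $y'\le-cy^2/n$ whenever $y\ge CN$, and $\mu(t)\le ne^{-\vv t/4}+C\sup_{[t/2,t]}y$. Hence, from any state of $\cD$,
\begin{equation}\label{eq_down}
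y(t)+\mu(t)\le C(N+n/t),\qquad t>0.
\end{equation}

\begin{lemma}[Entrance]\label{lem_enter}
For all $u,\beta>0$ there is $K$ such that, from any state of $\cD$,
\[\PP(\zeta>u/\rho\text{ and the state at time }u/\rho\text{ is not in }\cR_K)\le\beta.\]
\end{lemma}
\begin{proof}
Let $t:=u/(2\rho)$ and let $K'$ be large. By \eqref{eq_down}, $\PP(\zeta>t,\ \bar S_t>K'N)\le\beta/3$. Restart the process at time $t$, from a state with $\bar S\le K'N$. By Lemma \ref{lem_conf}(a), outside an event of probability $2(1+u)e^{-K'}\le\beta/3$, we have $\bar S\le K_*K'N$ throughout $[t,2t]$. By \eqref{eq_B}, the mean of $B_{2t}$ on the event that this holds is at most $K'Ne^{-\vv t/4}+C_{K'}\rho N=o(\sqrt\rho\,N)$. Markov's inequality gives the claim with $K=K_*K'$.
\end{proof}

\subsection{Extinction of small populations}
From any state with $k$ infected vertices, the probability that all of them recover within one unit of time, without firing, is at least $e^{-Ck}$. For large $k$ we need a better estimate.

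\begin{lemma}\label{lem_die}
There are $c_0,C$ such that, from any state of $\cD$ and for $0<t\le c_0/\rho$,
\[\PP(\tau\wedge\zeta>t)\le CY_0/t,\qquad\PP(\tau\wedge\zeta\le t+1)\ge\exp(-C-CY_0/t).\]
\end{lemma}
\begin{proof}
We have $e^{-x}-1\ge-x$ for all $x$, and $e^{-x}-1\ge-x+x^2/2$ for $x\le0$. Recoveries occur at rate $|\xi|\ge f$ and lower $Y$ by at least $p/2$. By \eqref{eq_Y}, there is thus $c_1>0$ such that, on $\cD$ and for $0<\theta\le1$,
\[e^{\theta Y}\cL_ne^{-\theta Y}\ge-\theta\gamma Y+c\theta(Y-f)+\theta^2p^2f/8\ge(2c_1\theta^2-\gamma\theta)Y.\]
For $s\le t$, let $\theta(s):=(1+c_1(t-s))^{-1}$, so that $\theta'=c_1\theta^2$. If $c_0$ is small, then $c_1\theta(s)\ge\gamma$ on $[0,t]$. Hence $X_s:=\exp(-\theta(s\wedge\zeta)Y_{s\wedge\zeta})$ is a submartingale with values in $[0,1]$, and $\EE X_t\ge e^{-x}$ with $x:=Y_0/(c_1t)$.

On $\{\tau\wedge\zeta>t\}$ we have $X_t\le e^{-p}$, which gives the first bound. On $\{\zeta>t,\ Y_t>x+1\}$ we have $X_t\le e^{-x-1}$. So, with probability at least $e^{-x}/2$, either $\zeta\le t$ or $|\xi_t|\le(x+1)/p$. The observation before the lemma now gives the second bound.
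\end{proof}

\subsection{Exponential test functions}
\begin{lemma}\label{lem_exp}
Assume the supercritical regime. Let $\phi:\mathbb R\to\mathbb R$ be smooth and non-increasing, and let
\[H(z):=(az-bz^2)\phi'(z)+\tfrac12\sigma^2z\,\phi'(z)^2.\]
For all $K\ge1$ and $\beta>0$ there are functions $\Psi^\pm$ with $\Psi^\pm=\Lambda(\phi(f/N)+o(1))$ uniformly on $\cR_{K+1}$, and
\[\pm\left(\frac{e^{-\Psi^\pm}\cL_ne^{\Psi^\pm}}{\rho\Lambda}-H(f/N)\right)\le\beta\qquad\text{on }\cR_K.\]
\end{lemma}
\begin{proof}
Let $\tilde Y^\pm$ be given by Proposition \ref{prop_drift} for a small parameter $\tilde\delta$. By Lemma \ref{lem_corr}(a), there are $W^\pm$ of order $1$ with
\begin{equation}\label{eq_var}
\pm\Gamma f+\cL W^\pm\le(\pm\sigma^2+\tilde\delta)f.
\end{equation}
Fix the sign and write $X:=\tilde Y^\mp$, $W:=W^\pm$ and $w:=(\phi')^2/2$. Define
\[\Psi^\pm:=\Lambda\phi(X/N)\pm\rho^2w(X/N)W.\]
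On $\cR_{K+1}$ we have $X=f+o(N)$ and $W=O(N)$, which gives the first claim. Note that $\Lambda/N=\rho$ and $\Lambda/N^2=\rho^2/\Lambda=o(\rho^2)$. So, uniformly over jumps from $\cR_K$,
\[e^{\Delta\Psi^\pm}-1=\left(\rho\phi'\pm\rho^2w'\,W/N\right)\Delta X+\rho^2w\left((\Delta X)^2\pm\Delta W\right)+o(\rho^2),\]
with $\phi',w,w'$ evaluated at $X/N$. The total jump rate is $O(N)$, and $\rho^2N=\rho\Lambda$. Summing over jumps and using \eqref{eq_LW}, \eqref{eq_small} and $\cE=o(N)$, we get
\[\frac{e^{-\Psi^\pm}\cL_ne^{\Psi^\pm}}{\rho\Lambda}=\phi'\cdot\frac{\cL_nX}{\rho N}+w\cdot\frac{\Gamma f\pm\cL W}N+o(1).\]
Since $\phi'\le0\le w$, the result follows from \eqref{eq_drift} and \eqref{eq_var} when $\tilde\delta$ is small in terms of $\phi,K,\beta$.
\end{proof}

\section{The extinction time: Proof of Theorem \ref{thm_main}}\label{s_proof}
We begin with two reductions. Suppose part (a) fails for some $\delta$. Taking $c=1/k$, we obtain a sequence in the supercritical regime along which the exceptional probability is $e^{-o(\Lambda)}$. So it suffices to bound this probability by $e^{-c\Lambda}$ along any such sequence. In the same way, for part (c) it suffices to obtain a bound $\Lambda^{-c}$ along any sequence in the subcritical regime. The parameter $\delta$ of Section \ref{s_mart} is arbitrarily small, so we may lose fixed multiples of it.

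Next, call $A\subset[n]$ \emph{small} if $|A|\le\eta_1n$. In the graphical construction on $(G_t)$ we have $\tau^{A\cup A'}=\max(\tau^A,\tau^{A'})$, and $[n]$ is a union of at most $2/\eta_1$ small sets. Hence
\begin{equation}\label{eq_blocks}
\max_{A\text{ small}}\PP(\tau^A>t)\le\PP(\tau_n>t)\le\frac2{\eta_1}\max_{A\text{ small}}\PP(\tau^A>t).
\end{equation}
By Lemma \ref{lem_exact}, we can study $\tau^A$ through the exploration process started from $(\varnothing,A)$. At that state, $f=\bar S=|A|$.

\subsection{The supercritical regime}
\begin{proof}[Proof of Theorem \ref{thm_main}(a)]
Here $\Lambda=n\eps^2$. Since $\rho\sqrt n=e^{o(\Lambda)}$, we may replace the factor $\sqrt n$ in the statement by $1/\rho$. Let $z_*:=a/b$ and $r(z):=2(a-bz)/\sigma^2$. Then $\int_0^{z_*}r(z)\,\mathrm dz=\kappa$, and in Lemma \ref{lem_exp},
\[H(z)=\tfrac12\sigma^2z\,|\phi'(z)|\,\big(|\phi'(z)|-r(z)\big).\]

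\noindent\emph{Lower bound.} Choose $\phi$ with $\phi=0$ on $[z_*,\infty)$, $0<|\phi'|<r$ on $[0,z_*)$, and $\phi(0)>\kappa-\delta$. Choose $0<z_1<z_2<z_*$ with $\phi(z_1)>\kappa-\delta$ and $\phi(z_2)<\delta$. There is $\beta>0$ with $H\le-\beta$ on $[z_1,z_2]$. Let $K:=\max(z_*,\kappa)+1$, and take $\Psi^+$ from Lemma \ref{lem_exp} for $K_*K$ and $\beta$.

On $\cR_{K_*K}\cap\{f>z_1N\}$ we have $\cL_ne^{\Psi^+}\le\rho e^{\delta\Lambda}$. Indeed, the left-hand side is non-positive if $f\le z_2N$, and is at most $\rho e^{(\phi(z_2)+o(1))\Lambda}$ otherwise. Start from $|A|=\lceil z_*N\rceil$. This state is in $\cR_K$ and has $\Psi^+\le\delta\Lambda$. If the process leaves the above set at a state with $f\le z_1N$, then $\Psi^+\ge(\kappa-\delta)\Lambda$ there. By \eqref{eq_stop} and Lemma \ref{lem_conf}(b),
\[\PP(\tau^A\le t)\le(1+\rho t)\big(e^{-(\kappa-2\delta)\Lambda}+3e^{-K\Lambda}\big).\]
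For $t=e^{(\kappa-3\delta)\Lambda}/\rho$, this is at most $Ce^{-\delta\Lambda}$.\medskip

\noindent\emph{Upper bound.} Take $K\ge\kappa+1$ for which Lemma \ref{lem_enter} holds with $u=1$ and $\beta=1/2$. Let $K':=K_*K$, and let $\zeta'\le\zeta$ be the exit time from $\cR_{K'}$. We first bound $\EE[\tau\wedge\zeta']$.

On $\cR_{K'}\cap\{f\le z_1N\}$ we have $Y\le2z_1N$. Choose $z_1>0$ so small that Lemma \ref{lem_die} gives, from any state of this set,
\begin{equation}\label{eq_trial}
\PP(\tau\wedge\zeta'\le c_0/\rho+1)\ge e^{-\delta\Lambda}.
\end{equation}
Now choose $\phi$ with $|\phi'|>\max(r,0)$ on $[0,K']$ and $\phi(0)-\phi(K'+1)<\kappa+\delta$. Then $H\ge2\beta$ on $[z_1,K']$ for some $\beta>0$. Lemma \ref{lem_exp} gives $\Psi^-$ with
\[\cL_ne^{\Psi^-}\ge\beta\rho\Lambda e^{\Psi^-}\qquad\text{on }\cR_{K'}\cap\{f>z_1N\}.\]
The oscillation of $\Psi^-$ on $\cR_{K'+1}$ is at most $(\kappa+\delta)\Lambda$. By Dynkin's formula, the mean exit time from $\cR_{K'}\cap\{f>z_1N\}$ is at most $e^{(\kappa+\delta)\Lambda}/\rho$. Alternating such exits with trials as in \eqref{eq_trial}, we obtain, from any state of $\cR_{K'}$,
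\[\EE[\tau\wedge\zeta']\le2e^{(\kappa+2\delta)\Lambda}/\rho.\]
Let $t:=e^{(\kappa+3\delta)\Lambda}/\rho$. By Markov's inequality and Lemma \ref{lem_conf}(b), $\PP(\tau>t)\le Ce^{-\delta\Lambda}$ from any state of $\cR_K$.

Finally, let $A$ be small. By \eqref{eq_zeta} and $\lceil\Lambda\rceil$ successive applications of Lemma \ref{lem_enter}, the process started from $(\varnothing,A)$ visits $\cR_K$ by time $\lceil\Lambda\rceil/\rho$, outside an event of probability $e^{-c\Lambda}$. Hence $\PP(\tau^A>2t)\le e^{-c\Lambda}$, and \eqref{eq_blocks} concludes the proof.
\end{proof}

\subsection{The critical window}
Here $N=1/\rho=\sqrt n$ and $\Lambda=1$. Let $Z^n_s:=f_{s\sqrt n}/\sqrt n$.

\begin{proposition}\label{prop_diff}
Fix $K$. If the initial states lie in $\cR_K$ and $Z_0^n\to z$, then $Z^n$ converges in law, in the Skorokhod space, to the solution of \eqref{eq_sde}.
\end{proposition}
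\begin{proof}
The jumps of $Z^n$ are $O(n^{-1/2})$. Its compensator and its predictable quadratic variation are the continuous processes
\[D^n_s:=\frac1{\sqrt n}\int_0^{s\sqrt n}(\cL_nf)_t\,\mathrm dt,\qquad V^n_s:=\frac1n\int_0^{s\sqrt n}(\Gamma_nf)_t\,\mathrm dt.\]
Extend the coefficients of \eqref{eq_sde} by zero to $(-\infty,0)$. They are continuous, and the martingale problem is well posed. In this situation, \cite[Theorem 7.4.1]{EK} gives the convergence provided that
\begin{equation}\label{eq_char}
D^n_s-\int_0^s\big(a\alpha Z^n_u-b(Z^n_u)^2\big)\,\mathrm du\to0,\qquad V^n_s-\int_0^s\sigma^2Z^n_u\,\mathrm du\to0
\end{equation}
in probability, uniformly on each bounded interval $[0,s_0]$.

By Lemma \ref{lem_conf}(b), applied with a large constant in place of $K$, we may stop the process when it leaves $\cR_{K'}$, for an arbitrary fixed $K'$. On this set, $\cE=O(n^{1/4})$. Take $\tilde Y^\pm$ from Proposition \ref{prop_drift} and $W^\pm$ as in \eqref{eq_var}, for a parameter $\tilde\delta$. Let $\Phi$ be any of the functions $\tilde Y^\pm-f$ and $W^\pm/\sqrt n$. Then $|\Phi|+\Gamma_n\Phi=O(n^{1/4})$ on $\cR_{K'+1}$. Doob's inequality for the Dynkin martingale of $\Phi$ shows that $\int_0^t(\cL_n\Phi)_u\,\mathrm du$ is $O(n^{3/8})$ in probability, uniformly in $t\le s_0\sqrt n$.

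So, up to errors that vanish in probability, we may replace $\cL_nf$ by $\cL_n\tilde Y^\pm$ in $D^n$. Using also \eqref{eq_LW} and \eqref{eq_small}, we may replace $\Gamma_nf$ by $\Gamma f\pm\cL W^\pm$ in $V^n$. By \eqref{eq_drift} and \eqref{eq_var} with both signs, the two differences in \eqref{eq_char} are at most $C_{K'}s_0\tilde\delta+o(1)$ in absolute value. Since $\tilde\delta$ is arbitrary, \eqref{eq_char} follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_main}(b)]
Fix $s>0$. Proposition \ref{prop_diff}, with $|A|=\lceil z\sqrt n\rceil$, gives $\liminf\PP(\tau_n>s\sqrt n)\ge\PP_z(Z_s>0)=\PP(\hh_z>s)$. Letting $z\to\infty$,
\begin{equation}\label{eq_liminf}
\liminf\PP(\tau_n>s\sqrt n)\ge\PP(\hh_\infty>s).
\end{equation}

Now let $|A|=\lfloor\eta_1n\rfloor$, $u\in(0,c_0)$ and $\beta>0$. By \eqref{eq_zeta}, $\PP(\zeta\le(s+2u)\sqrt n)\to0$. We follow the process through three time intervals.
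\begin{itemize}
\item By Lemma \ref{lem_enter}, there is $K$ such that the state at time $u\sqrt n$ is in $\cR_K$ with probability at least $1-\beta-o(1)$.
\item Apply Proposition \ref{prop_diff} along subsequences. Uniformly over initial states in $\cR_K$, we get $\PP(Z^n_s\ge\beta)\le\PP(\hh_\infty>s)+o(1)$. By Lemma \ref{lem_conf}(b), there is $K'$ such that the state after this time $s\sqrt n$ is in $\cR_{K'}$ with probability at least $1-\beta$.
\item A state of $\cR_{K'}$ with $f<\beta\sqrt n$ has $Y\le2\beta\sqrt n$. From such a state, Lemma \ref{lem_die} gives $\PP(\tau\wedge\zeta>u\sqrt n)\le C\beta/u$.
\end{itemize}
Combining these by the Markov property and letting $\beta\to0$,
\begin{equation}\label{eq_limsup}
\limsup\PP(\tau^A>(s+2u)\sqrt n)\le\PP(\hh_\infty>s).
\end{equation}

It remains to pass from $A$ to $[n]$. Let $(\xi_t)$ be the contact process started from $[n]$. The graph process is stationary and reversible, so reversing time in the graphical construction gives $\PP(\tau^A>t)=\PP(\xi_t\cap A\ne\varnothing)$. The law of $\xi_t$ is invariant under permutations of $[n]$. Hence, for every $k$,
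\[\PP(\tau_n>t)\le\PP(\tau^A>t)+\PP(1\le|\xi_t|\le k)+(1-|A|/n)^k.\]
From at most $k$ infected vertices, extinction occurs within one unit of time with probability at least $e^{-Ck}$. So $\int_0^\infty\PP(1\le|\xi_t|\le k)\,\mathrm dt\le e^{Ck}$. We can therefore choose $t\in[(s+2u)\sqrt n,(s+3u)\sqrt n]$ at which the middle term is at most $e^{Ck}/(u\sqrt n)$. Letting $n\to\infty$ and then $k\to\infty$, \eqref{eq_limsup} gives
\[\limsup\PP(\tau_n>(s+3u)\sqrt n)\le\PP(\hh_\infty>s).\]
Since $s$ and $u$ are arbitrary, this and \eqref{eq_liminf} prove the convergence in law.
\end{proof}

\subsection{The subcritical regime}
\begin{proof}[Proof of Theorem \ref{thm_main}(c)]
Here $\Lambda=n\eps^2$ and $\gamma=-(a-\delta)\rho<0$.\medskip

\noindent\emph{Upper bound.} Let $A$ be small. By \eqref{eq_down} at time $1/\rho$ and \eqref{eq_ode} afterwards, $y(t)\le CNe^{\gamma t}$ for $t\ge1/\rho$. Applying Lemma \ref{lem_die} at time $t$,
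\[\PP(\tau\wedge\zeta>t+c_0/\rho)\le C\rho\,y(t)\le C\Lambda e^{-(a-\delta)\rho t}.\]
For $t=\log\Lambda/((a-2\delta)\rho)$, this is at most $\Lambda^{-c}$. We conclude by \eqref{eq_zeta} and \eqref{eq_blocks}.\medskip

\noindent\emph{Lower bound.} Start from $|A|=x:=\lceil N\Lambda^{-\delta}\rceil$, so that $Y_0^\pm=(1+o(1))x$. Put
\[t:=\frac{(1-2\delta)\log\Lambda}{(a+5\delta)\rho},\qquad\gamma':=(a+2\delta)\rho,\qquad\beta:=\frac\delta{b+\delta}.\]
Let $\zeta'$ be the exit time from $\cD\cap\{f\le\beta N\}$. Since $\cL_nY\le0$ on $\cD$ and $Y\ge f$, \eqref{eq_stop} and \eqref{eq_zeta} give $\PP(\zeta'\le t)\le C\Lambda^{-\delta}$. Before $\zeta'$, Proposition \ref{prop_drift} gives
\[\cL_nY^-\ge-\gamma'f+c\,\cE\ge-\gamma'Y^-.\]
Hence $e^{\gamma's}Y_s^-\ge Y_0^-+\mathcal M_s$ for $s\le\zeta'$, where $\mathcal M$ is the Dynkin martingale of $e^{\gamma's}Y_s^-$, started at zero and stopped at $\zeta'$. By \eqref{eq_ode} and $M_0=\varnothing$, we have $y(s)+\mu(s)\le Cxe^{\gamma s}$. Since $\Gamma_nY^-\le C\bar S$ on $\cD$,
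\[\EE[\mathcal M_t^2]\le C\int_0^te^{2\gamma's}(y(s)+\mu(s))\,\mathrm ds\le\frac{Cx}\rho e^{(a+5\delta)\rho t}=\frac{Cx}\rho\Lambda^{1-2\delta}\le Cx^2\Lambda^{-\delta}.\]
On $\{\tau\le t<\zeta'\}$ we have $Y_t^-\le f_t=0$, so $\mathcal M_t\le-x/2$. Chebyshev's inequality now gives $\PP(\tau^A\le t)\le C\Lambda^{-\delta}$, and \eqref{eq_blocks} concludes the proof.
\end{proof}

\end{document}
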